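# The Price of a Computable Universe: From Bounded Wave Functions to Five-Particle Experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

Critical Complexity Quantum Mechanics (CCQM) places an upper bound $K$ on the size of every wave function. The bound is meant to give definite measurement outcomes and a simulation cost linear in the number of particles, while leaving small systems almost untouched and permitting no faster-than-light signals. I determine how far these aims are compatible. Every bounded theory either signals or departs from quantum mechanics in an experiment on nine particles, by an amount that does not decrease with $K$. For theories with linear ensemble evolution and no signalling I find the exact threshold. Three-particle experiments can be reproduced perfectly, four-particle experiments have optimal error of order $1/\log K$, and five-particle experiments have error at least $1/76$ for every $K$. I then restrict the particles to a $d$-dimensional lattice with interactions of range $R$. There I give a fully specified collapse model with bounded wave functions, linear cost and no signalling. Its error is of order $\min\{1,R/(\log K)^{1/d}\}$, and I prove that this order is optimal.

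## 1 Introduction

Unitary quantum mechanics has two awkward consequences. It carries measuring instruments into superpositions of different readings, which is the measurement problem. It also requires a number of amplitudes that grows exponentially with the number of particles, which conflicts with the rule of Feynman (1982) that the cost of simulating a physical system should be proportional to its size.

Leckey (1997) proposed a single remedy for both: a wave function collapses or splits whenever it becomes too large. The proposal is attractive because the critical size can be enormous. It seems that one can protect every small experiment by setting it high enough.

I will show that this is not so if signalling is forbidden. A large entangled system can be assembled by many simultaneous operations, each of which looks locally like the last step of a small experiment. A theory without signalling must treat each operation as it would in the small experiment. On a suitable network it can then respect the bound only by spoiling a fixed fraction of them.

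I begin with CCQM and related proposals, then define the theories to be considered and state the results. Sections 4 and 5 prove the general limit on accuracy. Section 6 shows that five particles is the exact threshold for linear theories. Section 7 gives the lattice model and proves it optimal. Finally I compare these results with earlier work.

## 2 The Critical Complexity theory

In the theory of Ghirardi, Rimini and Weber (1986), particles are localized at random times, and no limit is placed on the size of the wave function. In CCQM (Leckey 1997, chapter 4; Leckey and Flitney 2023), the world consists of many separate wave functions. The *relative volume* of each is the number of cells of configuration space on which it is nonzero. Wave functions combine when they interact, and localize or split when the relative volume reaches a critical value $v_c$.

Leckey shows that the separate wave functions can be stored and updated at linear cost. He leaves open the cost of the interactions between them, and gives the laws of combination and splitting only in outline. He expects that the theory will not allow faster-than-light signals, since its collapse probabilities follow those of Ghirardi, Rimini and Weber, but he does not prove this.

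Related limits on the size of quantum states have been proposed by Srikanth (2006), Davies (2007) and Palmer (2025). Aaronson (2004) discusses the general problem of drawing such a limit so as to admit the states already observed. I will therefore avoid relying on any particular law of collapse.

## 3 Bounded theories

### 3.a Experiments and theories

An *experiment* consists of finitely many labelled particles, a pure product initial state, and a finite sequence of rounds. Each particle has two cells, so it is a qubit. In each round, one- and two-particle unitary gates act on disjoint particles. Join two particles when they share a gate; the connected pieces are the *components* of the experiment.

A *theory* assigns to every experiment a probability distribution over final pure states. I assume that experiments can be freely chosen and that a final readout obeys Born's rule. The observable statistics are then given by the mean density matrix. The theory may be nonlinear or nonlocal, and may use hidden variables.

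A theory is *linear* if, for each sequence of gates, there is a quantum channel that takes every product initial state to the corresponding mean density matrix. The evolution in individual runs may still be nonlinear, as it is in the usual collapse models.

A theory is *$K$-bounded* if every final state is a product of wave functions, each having Schmidt rank at most $K$ across every division of its particles. It is *strictly $K$-bounded* if each wave function contains at most $\log K$ particles. Here $\log$ has base two.

Strict boundedness implies relative volume at most $K$. That in turn implies $K$-boundedness, since the wave function is then a sum of at most $K$ product states. My lower bounds assume only the weakest of these conditions, and my constructions satisfy the strongest.

The lower bounds also cover particles with more cells. Use two orthogonal wave packets as the qubit. At the end, measure and discard any spin, and apply to each particle a channel that fixes the span of the packets and maps everything else into it. These local operations do not increase Schmidt ranks or trace distances.

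### 3.b Error and signalling

The *$n$-particle error* $\varepsilon_n$ of a theory is the supremum of the trace distance $\frac12\|\rho-\rho'\|_1$ between its prediction and that of quantum mechanics, over components of at most $n$ particles. Other components may be present, as they are in any laboratory.

Now take a set $T$ of particles, and omit some gates of the last round that do not touch $T$. The *signalling strength* $\sigma$ is the supremum of the resulting change, in trace distance, in the density matrix of $T$.

The last-round gates can be simultaneous and far apart. If $\sigma>0$, then by omitting them one at a time we find a single gate whose omission changes distant statistics. This is a faster-than-light signal.

### 3.c The limits on a bounded theory

> *Accuracy theorem.* For every finite $K$, every $K$-bounded theory satisfies
> $$\varepsilon_9+\sigma\ge \tfrac1{32}.$$
> If the theory is linear, it also satisfies
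> $$\varepsilon_5+\sigma\ge\tfrac1{76}.$$

Let $\varepsilon_n^*(K)$ be the infimum of $\varepsilon_n$ over linear $K$-bounded theories with $\sigma=0$.

> *Five-particle theorem.* For $K\ge16$,
> $$\varepsilon_3^*(K)=0,\qquad \frac1{16+13312\ln K}\le\varepsilon_4^*(K)\le\frac{6144}{\log K},$$
> and $\varepsilon_n^*(K)\ge 1/76$ for all $n\ge5$.

A theory based on a cellular automaton need not allow every pattern of interactions. Suppose that the particles occupy distinct sites of $\mathbb Z^d$, and that gates join only sites at distance at most $R$ in the maximum norm. Put
$$\mu=\min\{1,\;R/(\log K)^{1/d}\}.$$

> *Lattice theorem.* There are constants $c_d>0$ and $R_d$ such that the following holds for $K\ge2$, $R\ge R_d$ and $n\ge5$. For theories of these experiments,
> $$c_d\,\mu\le\varepsilon_n^*(K)\le 2dn\,\mu .$$
> The upper bound is attained by an explicit collapse model with linear simulation cost. Every $K$-bounded theory of these experiments, linear or not, has $\varepsilon_9+\sigma\ge c_d\mu$.

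## 4 Entanglement and local tests

Let $G$ be a graph of maximum degree at most three whose vertices are particles. For each vertex define
$$g_v=X_v\prod_{w\sim v}Z_w,$$
where $X$ and $Z$ are Pauli operators. If $U$ applies a controlled-$Z$ gate along every edge, then $g_v=UX_vU^\dagger$.

Fix signs $\lambda_v=\pm1$. In a pure state $\psi$, the probability that a measurement of $g_v$ fails to give $\lambda_v$ is
$$p_v=\tfrac12\bigl(1-\lambda_v\langle g_v\rangle\bigr).$$
Fix $0<\eta<\frac12$, and call an edge $uv$ *sound* if $p_u+p_v<\frac12-\eta$.

A sound edge cannot cross a cut over which the state is a product; this is a witness of Tóth and Gühne (2005). I need a quantitative form. The method of measuring particles in turn and applying the chain rule comes from Brandão and Harrow (2016).

> *Cut lemma.* For any set $A$ of particles, at most $26\,S(A)/\eta^2$ sound edges leave $A$, where $S(A)$ is the entanglement entropy of $A$ in natural units.

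To prove this, let $B$ be the complement of $A$. An edge shares an endpoint with, or is joined by an edge to, at most twelve other edges. So from the sound edges leaving $A$ we can greedily choose at least one thirteenth, say $u_1v_1,\dots,u_rv_r$ with $u_i\in A$, no two of which meet or are joined by an edge.

Measure $Z$ on all particles of $A$ other than the $u_i$, and call the result $y_0$. Then measure $u_1,\dots,u_r$ in turn, choosing $X$ or $Z$ each time by a fair coin. Let $y_i$ record the coin and the outcome. The mutual information between a classical record and $B$ is at most $S(B)=S(A)$. The chain rule therefore gives
$$\sum_{i=1}^r I_i\le S(A),\qquad I_i=I(y_i:B\mid y_0,\dots,y_{i-1}).\tag{1}$$

Fix $i$. The operators $g_{u_i}$ and $g_{v_i}$ commute with the measurement of $y_0$, and act trivially on $u_j$ for $j\ne i$. Their expectations are thus averages of their expectations conditional on $y_0,\dots,y_{i-1}$. Under this conditioning, $\lambda_{u_i}g_{u_i}$ and $\lambda_{v_i}g_{v_i}$ become $X\otimes P$ and $Z\otimes Q$. Here $X$ and $Z$ act on $u_i$, while $P$ and $Q$ are anticommuting signed Pauli strings on $B$.

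In the conditional state put
$$c_1=\langle X\otimes P\rangle-\langle X\rangle\langle P\rangle,\qquad c_2=\langle Z\otimes Q\rangle-\langle Z\rangle\langle Q\rangle .$$
By the quantum Pinsker inequality, measuring $X$ gives mutual information at least $c_1^2/2$ with $B$, and measuring $Z$ gives at least $c_2^2/2$. The mutual information $I$ between $y_i$ and $B$ in this state is the mean of these two informations, so
$$I\ge\tfrac14(c_1^2+c_2^2)\ge\tfrac18(c_1+c_2)^2 .$$

Anticommutation gives $\langle X\rangle^2+\langle Z\rangle^2\le1$ and $\langle P\rangle^2+\langle Q\rangle^2\le1$. Hence $\langle X\rangle\langle P\rangle+\langle Z\rangle\langle Q\rangle\le1$, and
$$\langle X\otimes P\rangle+\langle Z\otimes Q\rangle\le1+\sqrt{8I}.$$
Average over the conditioning, using the concavity of the square root. Since the edge is sound,
$$1+2\eta<\lambda_{u_i}\langle g_{u_i}\rangle+\lambda_{v_i}\langle g_{v_i}\rangle\le1+\sqrt{8I_i}.$$
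Thus $I_i>\eta^2/2$, and (1) gives $r\le2S(A)/\eta^2$. This proves the lemma.

Now let $\psi$ be a final state of a $K$-bounded theory, and let $F$ be the set of particles in one of its wave functions. Since $S(F)=0$, no sound edge leaves $F$. Some subset $A\subseteq F$ separates the endpoints of at least half the sound edges in $F$, because a random subset separates half on average. Also $S(A)\le\ln K$. So $F$ contains at most $52\ln K/\eta^2$ sound edges. It follows that *every connected cluster of sound edges contains at most*
$$M=1+\frac{52\ln K}{\eta^2}\tag{2}$$
*particles*. A particle on no sound edge counts as a cluster by itself.

## 5 Relativity and nonlocality

### 5.a A test experiment

Let $H$ be a simple graph with $m$ vertices and maximum degree at most three. Give each vertex a *triple* of particles $a,b,c$, and each edge a *pair* $x,y$. Apply controlled-$Z$ gates in three rounds.

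1. Join $a$ to $b$ in every triple, and $x$ to $y$ in every pair.
2. Join $b$ to $c$ in every triple.
3. For each edge of $H$, join its $x$ to a particle of the triple at one end, and its $y$ to a particle of the triple at the other. Use each particle at most once.

The gates form a graph $G$ of maximum degree at most three. Each edge of $H$ determines a path in $G$, which I call a *route*, from the $b$ of one triple through the pair to the $b$ of the other. The routes share no edges. Each $b$ lies on at most three routes. There are at most $5m$ other particles, each on at most one route. Define
$$W(\psi)=\sum_{\text{routes}}\ \sum_{v\text{ on the route}}p_v .$$

Let $\kappa_M(H)$ be the least number of edges running between different parts, over all partitions of the vertices of $H$ into parts of size at most $M$.

Given a final state of a $K$-bounded theory, group the vertices of $H$ by the sound cluster containing their $b$. By (2) the groups have size at most $M$. A route between different groups contains an edge that is not sound, and so contributes at least $\frac12-\eta$ to $W$. Thus in every run, and for any signs,
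$$W(\psi)\ge(\tfrac12-\eta)\,\kappa_M(H).\tag{3}$$

### 5.b Arbitrary theories

Start every particle in the $+1$ eigenstate of $X$, and take all $\lambda_v=1$. Fix $v$, and omit the third-round gates that do not touch the support of $g_v$. This changes the mean of $p_v$ by at most $\sigma$.

The support of $g_v$ now lies in a small component:

- If $v$ is a $b$, the component has one triple and at most three pairs.
- If $v$ is an $a$ or a $c$, it has one triple and at most two pairs.
- If $v$ belongs to a pair, it has that pair and two triples.

In each case there are at most nine particles. All the gates at $v$ remain, so quantum mechanics predicts $g_v=1$ with certainty. In the full experiment the mean of $p_v$ is therefore at most $\varepsilon_9+\sigma$. Since $W$ has at most $3m+5m$ terms, (3) gives
$$(\tfrac12-\eta)\,\kappa_M(H)\le8m\,(\varepsilon_9+\sigma).\tag{4}$$

### 5.c Linear theories

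Linearity lets us test the factors of $g_v$ separately. Let $\Phi$ be the theory's channel for the full experiment on $N$ particles, and let $U$ be the ideal circuit. For a Pauli string $P$ define
$$e(P)=\tfrac12\Bigl(1-2^{-N}\operatorname{tr}\bigl[P\,\Phi(U^\dagger PU)\bigr]\Bigr).$$
The operator $U^\dagger PU$ is a signed Pauli string, so it has an eigenbasis of product states. Expanding in that basis shows that $e(P)$ is the probability, averaged over these initial states, that a measurement of $P$ contradicts the certain prediction of quantum mechanics.

Write the Kraus operators of $\Phi$ as $\bigl(\sum_Ec_{jE}E\bigr)U$, where $E$ ranges over Pauli strings. Since $\Phi$ preserves the trace, $\pi(E)=\sum_j|c_{jE}|^2$ is a probability distribution. Orthogonality of the Pauli strings gives
$$e(P)=\pi\{E:\ E\text{ anticommutes with }P\}.$$
For strings with disjoint supports it follows that
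$$e(PQ)\le e(P)+e(Q).\tag{5}$$

Call the two particles of a third-round gate a *block*. A particle with no such gate is a block by itself. If all other third-round gates are omitted, a block lies in a component of at most five particles, namely one triple and one pair. The omission does not change the quantum prediction for the block. Hence $e(P)\le\varepsilon_5+\sigma$ whenever $P$ is supported in one block.

The support of $g_b$ meets at most three blocks, and that of any other $g_v$ meets at most two. By (5), $e(g_b)\le3(\varepsilon_5+\sigma)$, and $e(g_v)\le2(\varepsilon_5+\sigma)$ for the other particles.

Now choose the initial state uniformly from the product eigenstates of the $X_v$, and let $\lambda_v$ be its eigenvalues. Since $U^\dagger g_vU=X_v$, the mean of $p_v$ is $e(g_v)$. Averaging (3), and using $3\cdot3m+2\cdot5m=19m$, we obtain
$$(\tfrac12-\eta)\,\kappa_M(H)\le19m\,(\varepsilon_5+\sigma).\tag{6}$$

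### 5.d The choice of network

I use the following standard fact (Hoory, Linial and Wigderson 2006, Theorem 4.16). For each $\delta>0$ there is an $\alpha>0$ such that, for all large even $m$, some simple three-regular graph on $m$ vertices has at least $(1-\delta)|T|$ edges leaving every set $T$ of at most $\alpha m$ vertices.

Take such a graph as $H$, with $m\ge M/\alpha$. Summing over the parts of any partition gives $\kappa_M(H)\ge(1-\delta)m/2$. Then (4) and (6) become
$$\varepsilon_9+\sigma\ge\frac{(1-2\eta)(1-\delta)}{32},\qquad \varepsilon_5+\sigma\ge\frac{(1-2\eta)(1-\delta)}{76}.$$
Letting $\eta$ and $\delta$ tend to zero proves the accuracy theorem.

### 5.e Consequences for CCQM

The discrete version of CCQM, which Leckey prefers, is $v_c$-bounded. So the theorem applies to any completion of its laws that describes these experiments and keeps Born's rule for readouts. If the completed theory is accurate to $1/64$ on nine particles, it signals with strength at least $1/64$. Increasing $v_c$ does not weaken the guaranteed signal. It only enlarges the network, which needs $O(\log v_c)$ particles.

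The proof also shows that the exponential growth excluded by Feynman's rule is forced. The test uses $N=6m$ particles and requires only $M\le\alpha m$. Suppose a theory, not assumed bounded, has $\varepsilon_9+\sigma<1/32$. Then there is a $c>0$ such that every sufficiently large test produces, with positive probability, a wave function of Schmidt rank greater than $e^{cN}$.

Storing the states as matrix product states does not help. Suppose the bond dimension is $\chi$, in any ordering of the particles. Divide the ordering into $O(1/\alpha)$ intervals of at most $\alpha m$ particles. Each has entropy at most $2\ln\chi$, so for fixed $\eta$ and $\delta$ only $O(\ln\chi)$ sound edges run between intervals. At least $(1-\delta)m/2-O(\ln\chi)$ routes then contain an edge that is not sound. Both bounds of the accuracy theorem therefore hold whenever $\ln\chi=o(N)$.

## 6 The number of particles per experiment

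I will use one elementary form of collapse. To perform a two-particle gate *classically* is to measure the cells of both particles, apply the gate, and measure the cells again. This leaves each of the two particles in a wave function of its own, and never combines wave functions.

Give each particle a set called its *past*, initially containing only itself. At a two-particle gate, replace both pasts by their union. The past of a gate is the past of its particles just after it.

In all my constructions, the channel applied at a gate depends only on that gate, the gates causally preceding it, and random variables chosen independently of the experiment. Such a theory is linear. The state of a set of particles is unaffected by any gate that does not causally precede it, so in particular $\sigma=0$.

### 6.a Three particles

Perform a two-particle gate unitarily if its past has at most three members, and classically otherwise. One-particle gates are always unitary. Clearly $\varepsilon_3=0$.

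Say that two particles *found a family* when they share a gate that is the first two-particle gate for both. Every other unitary two-particle gate either acts within a family or recruits a fresh particle to one. It cannot join two families, since each member's past contains both founders of its family, and the union would have four members.

A particle can recruit only while its past has two members. So only founders recruit, and each does so at most once. Every wave function thus contains at most four particles, and $\varepsilon_3^*(K)=0$ for $K\ge16$.

### 6.b Four particles: a construction

Call a gate *early* if its past has at most four members, and *late* otherwise. Late two-particle gates are performed classically. Define families as before, using early gates.

At most two recruits join through particles whose past has two members. Only these recruits and the founders can have a past of three members, and each can then recruit at most once. A particle whose past has four members cannot recruit. So a family has at most eight members.

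An early gate between different families has as its past exactly their four founders. Call all the gates with this past a *link*. A particle that has entered a link takes part in no further early gate outside it. Different links therefore act on disjoint sets of founders, and each family meets at most two links. The families and links form paths and cycles.

On each particle, the early gates outside links come first, then the link gates, then the late gates. We may perform the whole experiment in that order.

Choose an integer $\ell\ge1$ and put $q=256/(\ell+256)$. Independently declare each set of four particles *broken* with probability $q$. In a broken link, every two-particle gate replaces its particles by maximally mixed ones. All other early gates are unitary. A component of at most four particles has no late gate and at most one link, so $\varepsilon_4\le q$.

It remains to write the resulting density matrix as a mixture of bounded states. Link $j$ acts as $(1-q)\Lambda_j+qB_j$, where $\Lambda_j$ is unitary and $B_j$ completely depolarizes the particles on which the link acts. There are at most four of these. Put
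$$D_j=\frac{\Lambda_j+256B_j}{257}.$$
The normalized Choi state of $\Lambda_j$ is a pure state $\tau$, and that of $B_j$ is maximally mixed in dimension at most 256. The Choi state of $D_j$ is therefore proportional to $\tau+tI$ for some $t\ge1$.

Gurvits and Barnum (2002) prove that a bipartite operator $I+\Delta$ is separable whenever $\Delta$ is Hermitian with Hilbert–Schmidt norm at most one. So the Choi state of $D_j$ is separable between the two families. A channel with separable Choi state has Kraus operators of product form (Cirac et al. 2001). Thus $D_j$, like $B_j$, can be realized without combining wave functions.

Divide each path or cycle into windows of $\ell$ consecutive links, leaving fewer than $\ell$ over. Expand the product of the link channels in one window. The terms containing no $B$ or exactly one $B$ add up to
$$(1-q)^{\ell-1}\sum_{j=1}^{\ell}\Bigl(\frac{1-q}{\ell}\Lambda_j+qB_j\Bigr)\otimes\bigotimes_{i\ne j}\Lambda_i=\frac{257\,(1-q)^{\ell-1}}{\ell+256}\sum_{j=1}^{\ell}D_j\otimes\bigotimes_{i\ne j}\Lambda_i .$$
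Every other term already contains a $B$. So the window is a convex mixture of products, each containing a $B$ or a $D$.

Draw one such product for each window, draw $\Lambda$ or $B$ for each leftover link, and use the product Kraus operators. A run of unitary links then joins at most $3\ell$ families, and so at most $24\ell$ particles. The late gates cannot enlarge a wave function.

Taking $\ell=\lfloor(\log K)/24\rfloor$ gives a strictly $K$-bounded theory with $\varepsilon_4\le6144/\log K$. If this $\ell$ is zero, the stated bound exceeds one, and the theory of §6.a suffices.

This decomposition uses the whole experiment. It defines a theory in the sense of §3, which is what is needed to show that five cannot be replaced by four. I do not claim that it supplies a step-by-step law of collapse.

### 6.c Four particles: the lower bound

Take $\eta=\frac14$, so that $M=1+832\ln K$. Place an even number $N>M$ of particles in a ring. Apply controlled-$Z$ gates to alternate edges in one round, and to the remaining edges in a second.

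Take the second-round gates as the blocks. When the other second-round gates are omitted, a block lies in a component of four particles. Each $g_v$ meets two blocks. For a linear theory with $\sigma=0$, the argument of §5.c shows that the mean of $p_v$ is at most $2\varepsilon_4$.

By (2), at least $N/M$ edges are not sound in each run. Summing $p_u+p_v$ over all edges and averaging gives $N/(4M)\le4N\varepsilon_4$. Hence $\varepsilon_4\ge1/(16M)$, which completes the proof of the five-particle theorem.

## 7 Discrete space and the computer simulation of quantum mechanics

### 7.a A collapse model

Put $L=\lfloor(\log K)^{1/d}\rfloor$. Divide $\mathbb Z^d$ into cubes of side $L$, with a uniformly random offset chosen once. Perform gates within a cube unitarily, and gates between cubes classically. The use of a shifted grid is familiar from approximation algorithms (Hochbaum and Maass 1985).

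This model is linear and has $\sigma=0$, for the reason given in §6. It is strictly $K$-bounded at every step, since no wave function extends beyond a cube.

It also obeys Feynman's rule, counting stored amplitudes and arithmetic operations as Leckey does. Store a table of at most $K$ amplitudes for each occupied cube. Each gate, unitary or classical, takes $O(K)$ operations. For $N$ particles, both the memory and the work per round are $O(KN)$. This includes the interactions between separate wave functions, whose cost CCQM leaves open.

Measurements have definite outcomes. Let the reading of a pointer of $J$ particles be the fraction of them in their second cell. In any run the state is a product of wave functions of at most $\log K$ particles, so the variance of the reading in that state is at most $(\log K)/(4J)$. Suppose the measuring interaction only permutes cell configurations, as copying does. Then the collapses do not alter the final cell statistics, and the readings follow Born's rule for the state on which the measurement began.

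Finally, a component of at most $n$ particles has a spanning tree with at most $n-1$ edges. Each edge joins different cubes with probability at most $dR/L$. If none does, the component evolves unitarily, however long the experiment lasts. Since $L\ge\frac12(\log K)^{1/d}$,
$$\varepsilon_n\le\min\{1,\;(n-1)dR/L\}\le2dn\,\mu .$$

### 7.b The model is optimal

I will fit a test experiment into the lattice. Constants denoted $c$ are positive, depend only on $d$, and may change from line to line. Take $\eta=\frac14$, so that $M\le833\log K$.

There is an $h>0$ such that, for every even $k\ge4$, some three-regular graph on $k$ vertices has at least $h|T|$ edges leaving each set $T$ with $|T|\le k/2$. For large $k$ this follows from Bollobás (1988); for the finitely many other values any connected three-regular graph will do.

Attach a copy of this graph to each point of $\mathbb Z^d$, and join corresponding vertices at neighbouring points. Let $T$ be a set of at most $M$ vertices of the resulting graph, and let $\beta$ be the number of edges leaving it. Let $f(x)$ be the fraction of the copy at $x$ that lies in $T$. Put
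$$\Omega=\{x:f(x)>\tfrac12\},\qquad s=\sum_x\min\{f(x),1-f(x)\}.$$
Write $\partial\Omega$ for the set of lattice edges leaving $\Omega$. Counting edges within copies, and then between copies, gives
$$\beta\ge hks,\qquad \beta\ge k\sum_{x\sim y}|f(x)-f(y)|\ge k\bigl(|\partial\Omega|-2ds\bigr).$$
The last step uses the fact that $f$ differs from the indicator of $\Omega$ by $\min\{f,1-f\}$. Together these inequalities give $\beta\ge ck(s+|\partial\Omega|)$.

Now $|\Omega|\le2M/k$. The lattice isoperimetric inequality (Loomis and Whitney 1949) gives $|\partial\Omega|\ge|\Omega|^{1-1/d}$ for nonempty $\Omega$. Hence $|\partial\Omega|\ge\theta|\Omega|$, where
$$\theta=\min\{1,\;(k/2M)^{1/d}\}.$$
Since $|T|\le k(s+|\Omega|)$, we conclude that $\beta\ge c\theta|T|$.

Let $\Gamma$ be the part of this graph over a box of side $t$. Only $2d|\Gamma|/t$ edges leave the box. Summing over the parts of a partition, and taking $t$ large, we obtain $\kappa_M(\Gamma)\ge c\theta|\Gamma|$.

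The degrees of $\Gamma$ are at most $\nu=2d+3$. Replace each vertex by a path of $\nu$ vertices, and attach its edges to distinct vertices of the path. This gives a graph $H$ of maximum degree at most three, with $m=\nu|\Gamma|$ vertices.

A partition of $H$ induces one of $\Gamma$, through the first vertex of each path. If an edge of $\Gamma$ is cut, then in $H$ either that edge or an edge of one of its two end paths is cut. Each edge of $H$ serves in this way for at most $\nu$ edges of $\Gamma$. Therefore
$$\kappa_M(H)\ge\kappa_M(\Gamma)/\nu\ge c\,\theta m.\tag{7}$$

The test experiment on $H$ uses at most six particles per vertex, if each member of a pair is counted with the triple it joins. So there are at most $6\nu k$ particles over each point $x$ of the box. Put $w=\lfloor R/2\rfloor$, and let $k$ be the largest even number with $6\nu k\le w^d$. For $R\ge R_d$ we have $k\ge4$ and $k\ge cR^d$, so that $\theta\ge c\mu$.

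Place the particles over $x$ at distinct sites of $wx+\{0,\dots,w-1\}^d$. Every gate then has range at most $2w-1\le R$. Substituting (7) in (4) and (6) gives $\varepsilon_9+\sigma\ge c\mu$ for every $K$-bounded theory, and $\varepsilon_5+\sigma\ge c\mu$ for every linear one. This completes the proof of the lattice theorem.

For a small error $\varepsilon$ and a fixed $n\ge5$, a linear theory without signalling thus needs $\log K$ of order $(R/\varepsilon)^d$, and this order suffices. Leckey's illustrative value $v_c=10^{300000}$ gives $(\log v_c)^{1/3}\approx100$. Apart from constant factors, this critical volume protects few-particle experiments in three dimensions over only about a hundred lattice spacings.

## 8 Comparison with other work

Gisin (1989) showed that, under suitable assumptions about remote preparation, nonlinear ensemble evolution permits signalling. That argument does not say how accurate a bounded theory can be. The five-particle bound here applies to theories that already meet Gisin's requirement, and the nine-particle bound does not use it.

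The usual way to refute a limit on entanglement is to prepare and certify a state exceeding it (Sørensen and Mølmer 2001). Palmer (2025) similarly proposes a test using up to a thousand qubits. Such tests must grow with the limit. Here, given no signalling, tests on a fixed number of connected particles address every $K$ at once.

Assembling copies of a small experiment into a hypothetical larger one is the idea of inflation (Wolfe, Spekkens and Fritz 2019). The closest result I know is that of Coiteux-Roy, Wolfe and Renou (2021), who exclude theories in which nonclassical resources are shared by a bounded number of parties. Their experiment grows with that number. Bancal et al. (2012) obtain a conclusion of the same form as mine for a different parameter: every finite speed of hidden influence leads to signalling.

Expander graph states have been used by Hasegawa and Le Gall (2021) to make quantum advantage robust to corruption, and by Cam et al. (2026) to obtain large entanglement width. Pilatowsky-Cameo et al. (2026) decompose one-dimensional thermal states into mixtures of states with bounded blocks, a result akin to the decomposition in §6.b. To my knowledge, the bound independent of $K$, the threshold at five particles, and the optimal lattice law are new.

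## 9 Conclusion

A bound on wave functions can give definite outcomes and linear simulation cost without signalling, as the model of §7 shows. But it cannot also leave all small experiments nearly untouched. With unrestricted interactions there is a fixed error that no increase of the bound removes. On a lattice, the least error is set by the ratio of the interaction range to $(\log K)^{1/d}$.

These results have limits. The constants are not optimized, and for nonlinear theories I have located the threshold only between five and nine particles. The constructions are in discrete time and are not models of the full physics of particles. The lower bounds do not cover a version of CCQM in which wave functions keep arbitrary tails below the reference magnitude. Nor do they automatically cover theories such as Palmer's, which restrict the choice of experiments.

Finally, the test states are stabilizer states, which have short classical descriptions. What I have excluded is an accurate, non-signalling universe made computable by bounding its entanglement. Whether some other measure of complexity could serve remains open.

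## References

Aaronson, S. (2004). Multilinear formulas and skepticism of quantum computing. *Proc. 36th ACM STOC*, 118.

Bancal, J.-D., S. Pironio, A. Acín, Y.-C. Liang, V. Scarani and N. Gisin (2012). Quantum non-locality based on finite-speed causal influences leads to superluminal signalling. *Nature Physics* 8, 867.

Bollobás, B. (1988). The isoperimetric number of random regular graphs. *European J. Combin.* 9, 241.

Brandão, F. and A. Harrow (2016). Product-state approximations to quantum states. *Commun. Math. Phys.* 342, 47.

Cam, T., C. Gavoille, Y. Le Borgne and S. Martiel (2026). Entanglement from expansion: deterministic graphs of large rank-width. arXiv:2606.07110.

Cirac, J. I., W. Dür, B. Kraus and M. Lewenstein (2001). Entangling operations and their implementation using a small amount of entanglement. *Phys. Rev. Lett.* 86, 544.

Coiteux-Roy, X., E. Wolfe and M.-O. Renou (2021). Any physical theory of nature must be boundlessly multipartite nonlocal. arXiv:2105.09380.

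Davies, P. C. W. (2007). The implications of a cosmological information bound for complexity, quantum information and the nature of physical law. arXiv:quant-ph/0703041.

Feynman, R. P. (1982). Simulating physics with computers. *Int. J. Theor. Phys.* 21, 467.

Ghirardi, G. C., A. Rimini and T. Weber (1986). Unified dynamics for microscopic and macroscopic systems. *Phys. Rev. D* 34, 470.

Gisin, N. (1989). Stochastic quantum dynamics and relativity. *Helv. Phys. Acta* 62, 363.

Gurvits, L. and H. Barnum (2002). Largest separable balls around the maximally mixed bipartite quantum state. *Phys. Rev. A* 66, 062311.

Hasegawa, A. and F. Le Gall (2021). Quantum advantage with shallow circuits under arbitrary corruption. arXiv:2105.00603.

Hochbaum, D. and W. Maass (1985). Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32, 130.

Hoory, S., N. Linial and A. Wigderson (2006). Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43, 439.

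Leckey, M. (1997). *The Computable Universe: From Prespace Metaphysics to Discrete Quantum Mechanics*. PhD thesis, Monash University. arXiv:1807.10826.

Leckey, M. and A. Flitney (2023). Spontaneous collapse of the wavefunction: a testable proposal motivated by discrete physics. arXiv:2303.03096.

Loomis, L. and H. Whitney (1949). An inequality related to the isoperimetric inequality. *Bull. Amer. Math. Soc.* 55, 961.

Palmer, T. (2025). Rational quantum mechanics: testing quantum theory with quantum computers. arXiv:2510.02877.

Pilatowsky-Cameo, S., G. Styliaris, A. Bakshi and D. Malz (2026). One-dimensional quantum Gibbs states in constant circuit depth. arXiv:2609.35973.

Sørensen, A. and K. Mølmer (2001). Entanglement and extreme spin squeezing. *Phys. Rev. Lett.* 86, 4431.

Srikanth, R. (2006). The quantum measurement problem and physical reality: a computation theoretic perspective. arXiv:quant-ph/0602114.

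Tóth, G. and O. Gühne (2005). Entanglement detection in the stabilizer formalism. *Phys. Rev. A* 72, 022340.

Wolfe, E., R. Spekkens and T. Fritz (2019). The inflation technique for causal inference with latent variables. *J. Causal Inference* 7(2).
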